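\documentclass{amsart}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\oOm}{\overline{\Omega}}

\subjclass[2020]{49Q20, 53C17, 35B51, 35J75, 35R03}
\title{Uniqueness and continuity in the sub-Riemannian least gradient problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Least gradient problem, Comparison principle, Carnot groups, Plateau problem}

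\begin{document}

\begin{abstract}
We determine all sub-Riemannian Lie groups in which functions of least gradient with continuous boundary values are unique and continuous. The only obstruction is algebraic, and it is absent in Carnot groups of any step and rank at least two. As a consequence, we extend the theorem of Sternberg, Williams and Ziemer to these groups, together with its H\"older and Lipschitz estimates, and we prove generic uniqueness and rectifiability in the sub-Riemannian Plateau problem. No regularity theory for minimal surfaces is used.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the well-posedness of the least gradient problem
\begin{equation}\label{LGP}\tag{LGP}
\inf \bigg\{ \int_\Omega |Du| : \quad u \in BV_H(\Omega), \quad u|_{\partial\Omega} = g \bigg\}
\end{equation}
in a connected Lie group $G$. Here $Du = (X_1u, \dots, X_mu)$ is the horizontal gradient associated with left-invariant vector fields which generate the Lie algebra, and $g \in C(\partial\Omega)$. The main examples are the Heisenberg groups, general Carnot groups, and the roto-translation group, in which minimal surfaces model image completion (see \cite{CS}).

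We first recall what is known in $\mathbb{R}^n$. By \cite{BGG}, superlevel sets of solutions minimise the perimeter. The basic result of the theory, due to Sternberg, Williams and Ziemer \cite{SWZ}, says that on a strictly mean convex domain every continuous datum gives exactly one solution, that this solution is continuous, and that it is Lipschitz for $C^{1,1}$ data. The key point is that two level sets which are apart at the boundary cannot touch inside. This is deduced from the regularity of area-minimising hypersurfaces and from the strict maximum principle of Simon \cite{Sim}. The weighted and anisotropic theory in \cite{JMN} relies on tools of the same kind. In the plane, the level lines are the rays of an optimal transport problem (see \cite{GRS,DS}), which leads to Sobolev and SBV regularity and to stability results (see \cite{DS,Gor}). This description is restricted to two dimensions.

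Outside of the Riemannian setting, the theory has mostly dealt with existence. For metric measure spaces we refer to \cite{HKLS,KLLS}, and for Carnot groups to the work of G\'orny \cite{GorC} on the relaxed problem and the $1$-Laplace equation. Lahti, Mal\'y, Shanmugalingam and Speight \cite{LMSS} extended the existence part of \cite{SWZ} to metric measure spaces, with the Heisenberg group among their motivations, and showed that uniqueness and continuity may fail in that generality. In the sub-Riemannian setting, uniqueness results are known for graphs in Heisenberg groups (see \cite{CHY,PSTV}), and a strong maximum principle is known for smooth hypersurfaces under a rank condition (see \cite{CCHY}). To our knowledge, uniqueness and continuity for \eqref{LGP} have not been established even in the first Heisenberg group. The classical argument cannot work there: perimeter minimisers need not be $C^1$, and the strong maximum principle is false even for smooth ones (see Example \ref{ex:heis}).

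Our main result, Theorem \ref{thm:main}, answers this question for all sub-Riemannian Lie groups. The comparison principle, uniqueness, and continuity of solutions are equivalent to each other, and they hold on all bounded open sets with nonempty boundary precisely when the group is not \emph{exceptional}. A group is exceptional if it is unimodular and has a compact subgroup which is tangent to a horizontal hyperplane and preserves a suitable covector (see Definition \ref{def:exc}). Carnot groups with $m \geq 2$ and three-dimensional contact groups are never exceptional. On the other hand, there is a four-dimensional Engel group in which an analytic datum on an analytic domain with connected boundary has infinitely many solutions, some of them discontinuous (see Example \ref{ex:engel}).

We then obtain the analogue of the theorem of \cite{SWZ} in every non-exceptional group (Theorem \ref{thm:swz}). On strictly mean convex domains, which may have characteristic points, problem \eqref{LGP} has a unique solution, and $C^\alpha$ data give $C^{\alpha/2}$ solutions for $0 < \alpha \leq 2$. These estimates hold with respect to a Riemannian distance, so they also control the non-horizontal directions. It follows that, in a one-parameter family of regular boundary data, almost every Plateau problem has a unique solution, and the boundary of this solution is rectifiable in the Euclidean sense (Corollary \ref{cor:plateau}). This holds in Carnot groups of any step. We do not obtain Sobolev or SBV estimates for rough data as in \cite{DS,Gor}, and our method does not cover structures without a transitive symmetry group.

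The proof avoids all fine properties of minimisers. We average two level sets over small left translations and use a function of each average to test the minimality of the other. For a suitable nonlinear choice of the test functions the resulting chain of inequalities closes up. Equality forces both sets to have the same constant horizontal normal near their contact set, and this produces the compact subgroup. Comparison with translates is a classical device of the Hilbert--Haar theory. It was applied to anisotropic least gradient functions in $\mathbb{R}^n$ by Mercier \cite{Mer} and to graphs in the Heisenberg group in \cite{PSTV}, and the symmetric use of two solutions is in the spirit of Kruzhkov \cite{Kru}. Calibration by constant horizontal fields is taken from \cite{BSV}, and the use of barriers follows \cite{SWZ}.

Section \ref{sec:prelim} collects the required properties of functions of bounded horizontal variation. The main theorem is proved in Section \ref{sec:comparison}. Section \ref{sec:existence} deals with existence and regularity of solutions, and Section \ref{sec:stability} with stability and the Plateau problem.

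\section{Preliminaries}\label{sec:prelim}

Throughout the paper, $G$ is a connected Lie group of dimension $n \geq 1$ with identity $e$. Its Lie algebra $\mathfrak{g}$ consists of the left-invariant vector fields, so the flow of $X \in \mathfrak{g}$ is $x \mapsto x\exp(sX)$. We fix a subspace $V \subset \mathfrak{g}$ which generates $\mathfrak{g}$, a scalar product on $V$, and an orthonormal basis $X_1, \dots, X_m$. For $\zeta \in \mathbb{R}^m$ we write $X_\zeta = \sum_i \zeta_i X_i$. Integrals and divergences are taken with respect to a left Haar measure $\mathrm{d}x$. For $X \in \mathfrak{g}$, the divergence $\dv X = -\tr \ad X$ is a constant, and $G$ is unimodular if and only if all these constants vanish. For a regular function $\psi$ we set $\nabla\psi = (X_1\psi, \dots, X_m\psi)$ and $\Delta\psi = \dv(\sum_i (X_i\psi) X_i)$. A \emph{domain} is a relatively compact open set with nonempty boundary; it need not be connected or regular.

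We write $u \in BV_H(\Omega)$ if $u \in L^1(\Omega)$ and the distributional derivative $Du = (X_1u, \dots, X_mu)$, defined by
\begin{equation*}
\int \psi \dd(X_iu) = -\int u \, \dv(\psi X_i) \dd x \qquad \mbox{for } \psi \in C^1_c(\Omega),
\end{equation*}
is a finite measure. The space $BV_{H,loc}(\Omega)$ is defined accordingly. The total variation $|Du|$ is lower semicontinuous under $L^1_{loc}$ convergence, and $D(\psi u) = \psi Du + u \nabla\psi \dd x$ for smooth $\psi$. If $Du = 0$ in a connected open set, then all commutators of the $X_i$ annihilate $u$, so $u$ is constant. We also use two local results from \cite{FSSC,GN}. A sequence which is bounded in $L^\infty$ and has locally bounded variations has a subsequence converging in $L^1_{loc}$, and the coarea formula $|Du| = \int_{\mathbb{R}} |D\chi_{\{u > t\}}| \dd t$ holds.

Next, we introduce the averaging operator. Let $\kappa \in C^\infty_c(G)$ be nonnegative with integral one, and such that $B = \{\kappa > 0\}$ is a connected neighbourhood of $e$. For a function $u$ and a measure $\sigma$, put $u_h(x) = u(hx)$ and $\sigma_h(A) = \sigma(hA)$. By left invariance, $D(u_h) = (Du)_h$. A change of variables gives
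\begin{equation*}
Su(x) := \int \kappa(h) \, u(hx) \dd h = \int \Gamma(x,y) \, u(y) \dd y,
\end{equation*}
where $\Gamma(x,y)$ equals $\kappa(yx^{-1})$ divided by the modular function at $x$. Thus $\Gamma$ is smooth and nonnegative, and $\Gamma(x,y) > 0$ exactly when $y \in Bx$. Similarly, the measure $\int \kappa(h) \sigma_h \dd h$ has the smooth density $S\sigma(x) = \int \Gamma(x,y) \dd\sigma(y)$. Hence, at all points $x$ with $\overline{B}x \subset \Omega$,
\begin{equation}\label{eq:average}
\nabla (Su) = S(Du), \qquad |\nabla (Su)| \leq S|Du|.
\end{equation}
As $B$ shrinks to $e$, we have $Su \to u$ in $L^1_{loc}$ and $S|Du| \rightharpoonup |Du|$. By lower semicontinuity, the following relations between measures pass from smooth functions to $u,v \in BV_{H,loc}$:
\begin{equation}\label{eq:lattice}
|D\max(u,v)| + |D\min(u,v)| \leq |Du| + |Dv|, \qquad |Du| = |D\theta(u)| + |D(u - \theta(u))|.
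\end{equation}
Here $\theta$ is nondecreasing, $1$-Lipschitz and piecewise affine, and one half of the equality is the triangle inequality.

A function $u \in BV_{H,loc}(\Omega)$ has \emph{least gradient} in $\Omega$ if $|Du|(A) \leq |D(u+\varphi)|(A)$ whenever $\varphi \in BV_H(\Omega)$ vanishes outside a compact set $A \subset \Omega$. For $x \in \oOm$, we denote by $u^*(x)$ and $u_*(x)$ the essential upper and lower limits of $u(y)$ as $\Omega \ni y \to x$. We say that $u$ \emph{attains} $g \in C(\partial\Omega)$ if $u^* = u_* = g$ on $\partial\Omega$. For a measurable set $E \subset \Omega$, we let $\spt E$ be the set of points of $\Omega$ all of whose neighbourhoods meet $E$ in positive measure.

We will need only one consequence of minimality. We call $E$ \emph{subminimal} in $\Omega$ if $\chi_E \in BV_{H,loc}(\Omega)$ and
\begin{equation}\label{eq:submin}
\int_\Omega \psi \dd|D\chi_E| \leq \int_E |\nabla\psi| \dd x \qquad \mbox{for all } 0 \leq \psi \in C^\infty_c(\Omega).
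\end{equation}

\begin{lemma}\label{lem:levels}
If $u$ has least gradient in $\Omega$, then $\{u > t\}$ and $\{u < t\}$ are subminimal for every $t \in \mathbb{R}$.
\end{lemma}

\begin{proof}
It is enough to consider $\{u > t\}$ and $0 \leq \psi \leq 1$. Let $v = \min((u-t)_+, \delta)$ with $\delta > 0$. We have
\begin{equation*}
D(u - \psi v) = D(u - v) + (1-\psi) Dv - v\nabla\psi \dd x.
\end{equation*}
We compare $u$ with $u - \psi v$ on the support of $\psi$. Since $|Du| = |D(u-v)| + |Dv|$ by \eqref{eq:lattice}, this gives $\int \psi \dd|Dv| \leq \int v |\nabla\psi| \dd x$. As $\delta \to 0$, we have $v/\delta \to \chi_{\{u > t\}}$ in $L^1_{loc}$, and we conclude by lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:calibration}
Suppose that $G$ is unimodular and $Du = \nu|Du|$ in $\Omega$ for a constant unit vector $\nu$. Then $u$ has least gradient in $\Omega$.
\end{lemma}

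\begin{proof}
If $\varphi$ vanishes outside the compact set $A$, then $(X_\nu\varphi)(A) = -\int \varphi \dv X_\nu \dd x = 0$. Therefore $|D(u+\varphi)|(A) \geq (X_\nu(u + \varphi))(A) = |Du|(A)$.
\end{proof}

\begin{example}\label{ex:heis}
Write the first Heisenberg group as $\mathbb{R}^3$ with $X_1 = \partial_x$ and $X_2 = \partial_y + x\partial_t$, and let $\Omega = (-\frac12, \frac12)^3$. By Lemma \ref{lem:calibration} with $X_\nu = X_2$, the characteristic functions of the sets $\{y > 0\}$, $\{y > t^2\}$ and $\{y > |t|\}$ have least gradient in $\Omega$. The first two sets are smooth, nested and different, and their boundaries touch along the $x$-axis. The boundary of the third one is not of class $C^1$.
\end{example}

\section{Comparison principle}\label{sec:comparison}

We begin with the algebraic condition which governs uniqueness. It depends on $V$, but not on the scalar product.

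\begin{definition}\label{def:exc}
The pair $(G,V)$, or $G$ for short, is \emph{exceptional} if $G$ is unimodular and there exist a compact connected subgroup $K$ with Lie algebra $\mathfrak{k}$ and a covector $\lambda \in \mathfrak{g}^*$ such that
\begin{equation}\label{eq:exceptional}
\lambda|_V \neq 0, \qquad V \cap \ker\lambda \subset \mathfrak{k} \subset \ker\lambda, \qquad \lambda \circ \Ad_q = \lambda \quad \mbox{for all } q \in K.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:main}
The following statements are equivalent: \\
(1) $G$ is not exceptional; \\
(2) If $u$ and $v$ have least gradient in a domain $\Omega$, and $u^* \leq g \leq v_*$ on $\partial\Omega$ for some $g: \partial\Omega \to \mathbb{R}$, then $u \leq v$ a.e. in $\Omega$; \\
(3) For every domain $\Omega$ and every $g \in C(\partial\Omega)$, at most one function of least gradient attains $g$; \\
(4) Every function of least gradient in a domain $\Omega$ which attains some $g \in C(\partial\Omega)$ has a representative in $C(\oOm)$.
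\end{theorem}

The core of the proof is the following statement, which takes the place of the strong maximum principle.

\begin{theorem}\label{thm:separation}
Let $E$ and $F$ be subminimal in a domain $\Omega$, and suppose that $Z = \spt E \cap \spt F$ is compact and nonempty. Then $G$ is exceptional, and $\Omega$ contains a coset $x_0K$ of a subgroup $K$ as in Definition \ref{def:exc}.
\end{theorem}

\begin{proof}
{\bf Step 1.} We average both sets. Take an open set $\Omega'$ with $Z \subset \Omega' \Subset \Omega$. Choose $\kappa$ with $B$ so small that $\overline{B} \, \overline{\Omega'} \subset \Omega$ and that the compact set
\begin{equation*}
A = \big\{ x \in \overline{\Omega'} : \ \overline{B}x \mbox{ meets both } \spt E \mbox{ and } \spt F \big\}
\end{equation*}
is contained in $\Omega'$. This is possible, since otherwise, letting $B$ shrink to $e$, we would find a point of $Z$ on $\partial\Omega'$. In $\Omega'$ we define the smooth functions
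\begin{equation*}
a = S\chi_E, \qquad b = S\chi_F, \qquad P = S|D\chi_E|, \qquad Q = S|D\chi_F|.
\end{equation*}
We have $0 \leq a,b \leq 1$, and $|\nabla a| \leq P$, $|\nabla b| \leq Q$ by \eqref{eq:average}. At every point of $\Omega' \setminus A$, either $a = P = 0$ or $b = Q = 0$. For $h \in B$, the sets $h^{-1}E$ and $h^{-1}F$ are subminimal in $\Omega'$. Integrating \eqref{eq:submin} against $\kappa(h)\dd h$, we get
\begin{equation}\label{eq:averaged}
\int \psi P \leq \int a |\nabla\psi|, \qquad \int \psi Q \leq \int b |\nabla\psi| \qquad \mbox{for all } 0 \leq \psi \in C^\infty_c(\Omega').
\end{equation}

The open set $W = \{x \in \Omega' : a > 0, \, b > 0\}$ satisfies $Z \subset W \subset A$. If $a = b = 1$ on $W$, then $W = \{x \in A: a = b = 1\}$ is also compact, so $W = G$. This is impossible, because $\partial\Omega \neq \emptyset$. Hence, after possibly exchanging $E$ and $F$, we may assume that
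\begin{equation*}
\Sigma = \{ x \in \Omega' : \ 0 < a(x) < 1, \ b(x) > 0 \} \neq \emptyset.
\end{equation*}

{\bf Step 2.} We test each inequality in \eqref{eq:averaged} with the other average. Take $\eta \in C^\infty_c(\Omega')$ with $\eta \geq 0$ and $\eta = 1$ near $A$, and set
\begin{equation*}
\phi = a\Big(1 - \frac{b}{2}\Big), \qquad \mbox{so that} \qquad \nabla\phi = \Big(1 - \frac{b}{2}\Big)\nabla a - \frac{a}{2}\nabla b.
\end{equation*}
We use $\psi = \eta \, b(1 - \frac{b}{2})$ in the first inequality and $\psi = \eta\phi$ in the second one. All the integrands vanish outside $A$, so the cutoff disappears and
\begin{equation}\label{eq:twotests}
\int b\Big(1 - \frac{b}{2}\Big) P \leq \int a(1-b)|\nabla b|, \qquad \int \phi \, Q \leq \int b |\nabla\phi|.
\end{equation}
Adding these inequalities, we obtain
\begin{align*}
\int \Big(1 - \frac{b}{2}\Big)(bP + aQ) & \leq \int \Big( a(1-b)|\nabla b| + b|\nabla\phi| \Big) \\
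& \leq \int \Big( a(1-b)|\nabla b| + b\Big(1 - \frac{b}{2}\Big)|\nabla a| + \frac{ab}{2}|\nabla b| \Big) \\
& = \int \Big(1 - \frac{b}{2}\Big)\big(b|\nabla a| + a|\nabla b|\big) \leq \int \Big(1 - \frac{b}{2}\Big)(bP + aQ).
\end{align*}
Thus all the inequalities above, including both in \eqref{eq:twotests}, are equalities. The integrands are continuous, so everywhere in $W$ we have
\begin{equation}\label{eq:equalities}
|\nabla a| = P, \qquad |\nabla b| = Q, \qquad |\nabla\phi| = \Big(1 - \frac{b}{2}\Big)|\nabla a| + \frac{a}{2}|\nabla b|.
\end{equation}

{\bf Step 3.} We show that the normals are locally constant. Let $x \in \Sigma$. Since $0 < a(x) < 1$, the function $\chi_E$ is not a.e. constant in the connected open set $Bx$. Hence $P(x) > 0$, and by \eqref{eq:equalities} the unit vector $\nu(x) = \nabla a(x)/|\nabla a(x)|$ is well defined. Write $D\chi_E = \nu_E|D\chi_E|$ with $|\nu_E| = 1$. The equality $|\nabla a(x)| = P(x)$ reads
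\begin{equation*}
\bigg| \int \Gamma(x,y) \, \nu_E(y) \dd|D\chi_E|(y) \bigg| = \int \Gamma(x,y) \dd|D\chi_E|(y),
\end{equation*}
so $\nu_E = \nu(x)$ holds $|D\chi_E|$-a.e. in $Bx$. If $x' \in \Sigma$ is close to $x$, then $\int \Gamma(x,y)\Gamma(x',y) \dd|D\chi_E|(y) > 0$ by continuity. Thus $|D\chi_E|(Bx \cap Bx') > 0$, and $\nu(x') = \nu(x)$.

Fix a connected component $U$ of $\Sigma$, and denote by $\nu$ the constant value of this vector on $U$. The last equality in \eqref{eq:equalities} says that $\nabla a$ and $-\nabla b$ have the same direction. Therefore
\begin{equation}\label{eq:constantnormal}
\nabla a = P\nu, \qquad \nabla b = -Q\nu, \qquad \nabla\phi = |\nabla\phi|\,\nu \neq 0 \qquad \mbox{in } U.
\end{equation}

{\bf Step 4.} We construct $K$ and $\lambda$. Let $V_0 = \{X_\zeta : \zeta \perp \nu\}$, and let $K$ be the closure of the subgroup generated by $\exp V_0$. It is a connected Lie subgroup and $V_0 \subset \mathfrak{k}$. For $x \in U$, consider
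\begin{equation*}
L_x = \{ y \in U : \ a(y) = a(x), \ b(y) = b(x) \}.
\end{equation*}
The set $\{y \in A : a(y) = a(x), \, b(y) = b(x)\}$ is a compact subset of $\Sigma$, and $U$ is relatively closed in $\Sigma$, so $L_x$ is compact. For $Y \in V_0$ we have $Ya = Yb = 0$ in $U$ by \eqref{eq:constantnormal}. Hence, an integral curve of $Y$ starting in $L_x$ remains in $L_x$ as long as it remains in $U$, and by compactness it does so for all times. It follows that $xK \subset L_x$. In particular, $K$ is compact, $UK = U$, and $a(xq) = a(x)$ for all $x \in U$ and $q \in K$.

Fix $x_0 \in U$ and put $\lambda_0(X) = Xa(x_0)$ for $X \in \mathfrak{g}$. This covector vanishes on $\mathfrak{k}$. For $q \in K$ and small $s$, we have
\begin{equation}\label{eq:ad}
a\big(x_0 q\exp(sX)\big) = a\big(x_0 q\exp(sX)q^{-1}\big) = a\big(x_0\exp(s\Ad_q X)\big).
\end{equation}
Thus $\lambda_0(\Ad_q X_\nu) = X_\nu a(x_0q) = P(x_0q) > 0$. The average $\lambda = \int_K \lambda_0 \circ \Ad_q \dd q$ is $\Ad_K$-invariant, vanishes on $\mathfrak{k}$, and satisfies $\lambda(X_\nu) > 0$. In particular $V \cap \ker\lambda = V_0$, so \eqref{eq:exceptional} holds.

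{\bf Step 5.} It remains to see that $G$ is unimodular. Take $0 \leq \beta \in C^\infty_c(U)$ with $\beta \not\equiv 0$. For small $|s|$, the function $\psi_s = \eta\phi + s\beta$ is nonnegative. By \eqref{eq:averaged} and Step 2, the quantity $\int b|\nabla\psi_s| - \int \psi_sQ$ is nonnegative and vanishes at $s = 0$. By \eqref{eq:constantnormal}, it is differentiable at $s = 0$, and
\begin{equation*}
0 = \int \big( b \, X_\nu\beta - \beta Q \big) = \int X_\nu(b\beta) = -\dv X_\nu \int b\beta.
\end{equation*}
Hence $\tr\ad X_\nu = 0$. The linear form $\tr\ad$ vanishes on $\mathfrak{k} \supset V_0$, because $K$ is compact, and it always vanishes on $[\mathfrak{g},\mathfrak{g}]$. Since $\mathfrak{g} = V + [\mathfrak{g},\mathfrak{g}]$, it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\bf Step 1.} Assume (1), and let $u,v,g$ be as in (2). For $s < t$, the sets $E = \{u > t\}$ and $F = \{v < s\}$ are subminimal by Lemma \ref{lem:levels}. If $\xi \in \partial\Omega$ were a limit of points of $Z = \spt E \cap \spt F$, we would have $t \leq u^*(\xi) \leq v_*(\xi) \leq s$. Hence $Z$ is compact, and by Theorem \ref{thm:separation} it is empty. In particular, $E \cap F$ is a null set for all $s < t$, which proves (2). Statement (3) follows at once.

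Now let $u$ attain $g \in C(\partial\Omega)$. Comparison with constants shows that $u$ is bounded. If $u_*(x) < s < t < u^*(x)$ at some $x \in \Omega$, then $x \in \spt\{u > t\} \cap \spt\{u < s\}$, and we have just shown that this set is empty. So $u_* = u^*$ on $\oOm$. These functions are respectively lower and upper semicontinuous, and $u_* \leq u \leq u^*$ a.e., which proves (4).

{\bf Step 2.} Suppose that $G$ is exceptional, with $K$ and $\lambda$ as in \eqref{eq:exceptional}. Let $X_\nu \in V$ be the unit vector orthogonal to $V_0 = V \cap \ker\lambda$ with $\lambda(X_\nu) > 0$. We identify functions on $G/K$ with functions on $G$ which are invariant under right multiplication by $K$. All such functions are annihilated by $V_0$. Since $\lambda$ vanishes on $\mathfrak{k}$, there is $\tau \in C^\infty(G/K)$ with $\tau(e) = 0$ and $\mathrm{d}\tau(e) = \lambda$. As in \eqref{eq:ad}, we have $X_\nu\tau(q) = \lambda(\Ad_qX_\nu) = \lambda(X_\nu)$ for $q \in K$. So, if $O \subset G/K$ is a small coordinate ball centred at the coset $K$ and $\Omega$ is its preimage in $G$, then $\Omega$ is a domain and $X_\nu\tau \geq c > 0$ in $\Omega$.

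Take $0 \leq \beta \in C^\infty_c(O)$ with $\beta(e) > 0$ and $|X_\nu\beta| \leq c$. Consider the functions
\begin{equation*}
\tau, \qquad \tau + \beta, \qquad \tau + \beta\chi_{\{\tau > 0\}}.
\end{equation*}
Each of them is annihilated by $V_0$. Its derivative along $X_\nu$ is a nonnegative measure in $\Omega$; for the last function we use that $X_\nu\chi_{\{\tau > 0\}} \geq 0$. By Lemma \ref{lem:calibration}, all three have least gradient, and they attain the same smooth datum $\tau|_{\partial\Omega}$. The last one has no continuous representative. Hence (2), (3) and (4) all fail.
\end{proof}

The proof shows that, even in an exceptional group, the conclusions (2)--(4) hold on each domain which contains no coset of a subgroup $K$ as in Definition \ref{def:exc}. The next result covers the most studied examples.

\begin{proposition}\label{prop:examples}
The group $G$ is not exceptional in each of the following cases: \\
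(1) $m \geq 2$ and $G$ has no nontrivial compact connected subgroups, for instance $G$ is a Carnot group with $m \geq 2$; \\
(2) $n = 3$ and $m = 2$, for instance $G$ is the roto-translation group $SE(2)$, $SU(2)$ or $SL(2,\mathbb{R})$ with a left-invariant contact structure.
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:exceptional} holds. Then $\dim\mathfrak{k} \geq m - 1$, which excludes case (1). In case (2), let $Y$ span $V \cap \ker\lambda$, take $X \in V \setminus \ker\lambda$, and set $N = [Y,X]$. Then $X,Y,N$ is a basis of $\mathfrak{g}$. By invariance, $\lambda \circ \ad Y = 0$, so $\ker\lambda$ is spanned by $Y$ and $N$, and it contains $[Y,N]$. The map $\ad Y$ is skew-symmetric for an $\Ad_K$-invariant scalar product on $\mathfrak{g}$. Thus $[Y,N]$ is orthogonal to both $Y$ and $N$, so it vanishes. But then $\langle N,N \rangle = -\langle X,[Y,N] \rangle = 0$, a contradiction.
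\end{proof}

The line is exceptional, and so is the flat cylinder $S^1 \times \mathbb{R}$. In these examples the domain constructed in the proof has disconnected boundary. The following Example shows that the obstruction is not only topological.

\begin{example}\label{ex:engel}
Let $G = SE(2) \times \mathbb{R}$, with coordinates $(x,y,\vartheta,t)$, and let
\begin{equation*}
X_1 = \partial_\vartheta, \qquad X_2 = \cos\vartheta \, \partial_x + \sin\vartheta \, \partial_y + \partial_t.
\end{equation*}
These fields define an Engel structure. Condition \eqref{eq:exceptional} holds with the group of rotations as $K$ and with $\lambda = \mathrm{d}t$. By Lemma \ref{lem:calibration}, every smooth function $u(x,y,t)$ with $u_t \geq (u_x^2 + u_y^2)^{1/2}$ has least gradient. So, in the domain $\{x^2 + y^2 + t^2 < 1\}$, whose boundary is $S^2 \times S^1$, the datum $g = t$ is attained by an infinite-dimensional family of smooth functions of least gradient, and also by discontinuous ones.
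\end{example}

We end this Section with a comment on the anisotropic case. Theorem \ref{thm:main} remains true, with the same exceptional groups, if $|Du|$ is computed using any strictly convex norm on $\mathbb{R}^m$. Strict convexity is all that is needed in Step 3 of the proof of Theorem \ref{thm:separation}. The field $X_\nu$ is replaced by $X_\zeta$, where $\zeta$ has dual norm one and $\zeta \cdot \nu = 1$. In Step 5 one takes $\beta$ invariant under $K$, so that $\nabla\psi_s$ is parallel to $\nu$ in $U$ and no differentiability of the norm is used.

\section{Existence and regularity}\label{sec:existence}

From now on, $G$ is not exceptional; in particular $m \geq 2$. We fix a right-invariant Riemannian metric with distance $d$, so that $d(hx,x) = d(h,e)$. On compact sets, $d$ is locally comparable to the Euclidean distance in any chart. The spaces $W^{1,1}$ and $C^\alpha$ refer to this metric, with the convention that $C^\alpha = C^{0,\alpha}$ for $0 < \alpha \leq 1$ and $C^\alpha = C^{1,\alpha-1}$ for $1 < \alpha \leq 2$ in the statement about boundary data below. Elsewhere, $C^2$ has its usual meaning.

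Let $\Omega = \{\rho < 0\}$ be a domain, where $\rho \in C^2(G)$ and $\mathrm{d}\rho \neq 0$ on $\partial\Omega = \{\rho = 0\}$. We say that $\Omega$ is \emph{strictly mean convex} if
\begin{equation}\label{eq:meanconvex}
\Delta\rho(\xi) - X_\zeta X_\zeta\rho(\xi) > 0 \qquad \mbox{whenever } \xi \in \partial\Omega, \quad |\zeta| \leq 1, \quad \zeta \cdot \nabla\rho(\xi) = |\nabla\rho(\xi)|.
\end{equation}
Where $\nabla\rho \neq 0$, this means that the horizontal mean curvature is positive. At characteristic points the inequality is required for all $|\zeta| \leq 1$. Small balls in exponential coordinates are strictly mean convex in every group, since for $\rho = |x|^2 - r^2$ the left hand side is close to $2(m - |\zeta|^2)$. In a Carnot group of step two, the integral curves of the fields $X_\zeta$ are straight lines in exponential coordinates, so every smooth uniformly convex domain is strictly mean convex.

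Let us make the boundary condition in \eqref{LGP} precise. Every $g \in C(\partial\Omega)$ has an extension $\tilde{g} \in C_c(G) \cap W^{1,1}(G)$ with
\begin{equation}\label{eq:extension}
\| \tilde{g} \|_{W^{1,1}} \leq C\|g\|_\infty.
\end{equation}
Indeed, write $g = \sum_j g_j$ with $g_j \in C^1(\partial\Omega)$ and $\sum_j \|g_j\|_\infty \leq 3\|g\|_\infty$, and extend each $g_j$ using a cutoff in a sufficiently thin collar. For $u \in BV_H(\Omega)$, we write $u|_{\partial\Omega} = g$ if the function $\bar{u}$, equal to $u$ in $\Omega$ and to $\tilde{g}$ outside, lies in $BV_H(G)$ and $|D\bar{u}|(\partial\Omega) = 0$. In $\mathbb{R}^n$ this is the usual trace condition.

The condition holds whenever $u \in BV_H(\Omega) \cap C(\oOm)$ equals $g$ on $\partial\Omega$. To see this, let $v = \bar{u} - \tilde{g}$. The functions $v_\delta = \mathrm{sgn}(v)(|v| - \delta)_+$ have compact support in $\Omega$, and $|Dv_\delta|(G) \leq |Dv|(\Omega)$ by \eqref{eq:lattice}. Letting $\delta \to 0$, we get $|Dv|(G) \leq |Dv|(\Omega)$. The same argument outside $\Omega$ shows that the condition does not depend on the extension.

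\begin{theorem}\label{thm:swz}
Suppose that $G$ is not exceptional and $\Omega$ is strictly mean convex. For every $g \in C(\partial\Omega)$, problem \eqref{LGP} has exactly one solution $u$. It belongs to $C(\oOm)$ and equals $g$ on $\partial\Omega$. If $g \in C^\alpha(\partial\Omega)$ with $0 < \alpha \leq 2$, then
\begin{equation*}
|u(x) - u(y)| \leq C \|g\|_{C^\alpha} \, d(x,y)^{\alpha/2} \qquad \mbox{for all } x,y \in \oOm.
\end{equation*}
In particular, $u$ is Lipschitz if $g \in C^{1,1}(\partial\Omega)$.
\end{theorem}

Lipschitz regularity cannot be improved to $C^1$ even for analytic data in the Euclidean disk (see the example of Brothers discussed in \cite[Section 3]{Gor}). For the proof we use the relaxed problem
\begin{equation}\label{RLGP}\tag{rLGP}
\min \Big\{ |Du|(\oOm) : \quad u \in BV_{H,loc}(G), \quad u = w \mbox{ a.e. in } G \setminus \Omega \Big\},
\end{equation}
where $w \in BV_{H,loc}(G) \cap L^\infty(G)$. By \eqref{eq:lattice}, truncation at $\pm\|w\|_\infty$ strictly decreases the energy unless it leaves the function unchanged. Hence, minimisers exist by compactness and lower semicontinuity, and they satisfy $|u| \leq \|w\|_\infty$. They have least gradient in $\Omega$.

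\begin{lemma}\label{lem:barrier}
Let $\Omega$ be strictly mean convex. There is $\delta > 0$ with the following property. If $u$ solves \eqref{RLGP}, $\varphi \in C^2(G)$ and $\varphi \leq w$ a.e. outside $\Omega$, then
\begin{equation*}
u \geq \varphi + L\rho \quad \mbox{a.e. in } \Omega \qquad \mbox{for all } L > \delta^{-1}\big( \|\varphi\|_{C^2(\oOm)} + \|w\|_\infty \big).
\end{equation*}
\end{lemma}

\begin{proof}
{\bf Step 1.} For $\rho' \in C^2(G)$ and $\varepsilon > 0$, put $R = (\varepsilon^2 + |\nabla\rho'|^2)^{1/2}$ and $z = \nabla\rho'/R$. We identify $z$ with the vector field $\sum_i z_iX_i$. Then
\begin{equation}\label{eq:divz}
R \dv z = \Delta\rho' - \sum_{i,j} z_iz_j X_iX_j\rho'.
\end{equation}
We claim that there is $\delta > 0$ such that $\dv z \geq \delta$ on $T = \{-\delta \leq \rho \leq 0\}$ whenever $\varepsilon \leq \delta$ and $\|\rho' - \rho\|_{C^2(\oOm)} \leq \delta$. Otherwise, there are counterexamples $\rho'_k, \varepsilon_k, x_k$ for a sequence $\delta_k \to 0$. Along a subsequence, $x_k \to \xi \in \partial\Omega$ and the corresponding vectors $z(x_k)$ converge to some $\zeta$ with $|\zeta| \leq 1$ and $\zeta \cdot \nabla\rho(\xi) = |\nabla\rho(\xi)|$. Since $R$ stays bounded, passing to the limit in \eqref{eq:divz} contradicts \eqref{eq:meanconvex}.

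{\bf Step 2.} Let $f = \varphi + L\min(\rho,0)$ and $\psi = (f - u)_+$. By the assumptions on $\varphi$ and $L$, the function $\psi$ vanishes a.e. outside the compact set $T$. Minimality gives $|Du|(T) \leq |D(u + \psi)|(T)$. Since $u + \psi = \max(u,f)$ and $f - \psi = \min(u,f)$, it follows from \eqref{eq:lattice} that $|D(f - \psi)|(T) \leq \int_T |\nabla f| \dd x$.

We apply Step 1 with $\rho' = \rho + \varphi/L$. We have $\nabla f = L\nabla\rho'$ a.e. in $T$, and $z \cdot \nabla\rho' \geq |\nabla\rho'| - \varepsilon$. Therefore
\begin{equation*}
|D(f - \psi)|(T) \geq \int_T z \cdot \nabla f \dd x + \int_T \psi \dv z \dd x \geq \int_T \big( |\nabla f| - L\varepsilon + \delta\psi \big) \dd x.
\end{equation*}
Letting $\varepsilon \to 0$, we conclude that $\psi = 0$ a.e.
\end{proof}

Suppose that $w \geq c$ a.e. outside $\Omega$ in a neighbourhood of $\xi \in \partial\Omega$. Then we can choose $\varphi$ in Lemma \ref{lem:barrier} with $\varphi(\xi) = c$, so $u_*(\xi) \geq c$. The same applies to $-u$. Thus, for every solution of \eqref{RLGP},
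\begin{equation}\label{eq:attainment}
u_*(\xi) = u^*(\xi) = w(\xi) \qquad \mbox{at each } \xi \in \partial\Omega \mbox{ at which } w|_{G \setminus \Omega} \mbox{ is continuous.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:swz}]
{\bf Step 1.} Consider \eqref{RLGP} with $w = \tilde{g}$. By \eqref{eq:attainment}, all of its solutions attain $g$. By Theorem \ref{thm:main}, there is only one solution $u$, and it is continuous. Hence $u$ is admissible in \eqref{LGP} and $|Du|(\partial\Omega) = 0$. For any $v$ admissible in \eqref{LGP}, we have
\begin{equation*}
|Dv|(\Omega) = |D\bar{v}|(\oOm) \geq |Du|(\oOm) = |Du|(\Omega),
\end{equation*}
with equality only if $\bar{v}$ solves \eqref{RLGP}, that is, only if $v = u$. This proves the first part. Moreover, by Theorem \ref{thm:main}(2), the solutions $u_1,u_2$ with data $g_1,g_2$ satisfy
\begin{equation}\label{eq:contraction}
\|u_1 - u_2\|_\infty \leq \|g_1 - g_2\|_\infty.
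\end{equation}

{\bf Step 2.} Suppose that $g$ is the restriction of some $w \in C^2_c(G)$. Applying Lemma \ref{lem:barrier} to $\pm u$ with $\varphi = \pm w$, we get $|u - w| \leq C\|w\|_{C^2}|\rho|$ in $\Omega$. Consequently,
\begin{equation}\label{eq:boundarylip}
|u(x) - u(\xi)| \leq C\|w\|_{C^2} \, d(x,\xi) \qquad \mbox{for } x \in \oOm, \ \xi \in \partial\Omega.
\end{equation}
Given $x,y \in \Omega$, let $h = yx^{-1}$. Both $u$ and $u_h$ have least gradient in the domain $\Omega_h = \Omega \cap h^{-1}\Omega$, which contains $x$. If $x' \in \partial\Omega_h$, then $x'$ and $hx'$ lie in $\oOm$, one of them lies on $\partial\Omega$, and $d(x',hx') = d(x,y)$. By Theorem \ref{thm:main}(2) and \eqref{eq:boundarylip},
\begin{equation*}
|u(y) - u(x)| \leq \max_{\partial\Omega_h} |u_h - u| \leq C\|w\|_{C^2} \, d(x,y).
\end{equation*}

{\bf Step 3.} Let $\|g\|_{C^\alpha} = 1$. Extending $g$ and mollifying in charts, for $0 < r \leq 1$ we find $w_r \in C^2_c(G)$ with $|w_r - g| \leq Cr^\alpha$ on $\partial\Omega$ and $\|w_r\|_{C^2} \leq Cr^{\alpha - 2}$. By \eqref{eq:contraction} and Step 2,
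\begin{equation*}
|u(x) - u(y)| \leq Cr^\alpha + Cr^{\alpha - 2} d(x,y).
\end{equation*}
It remains to take $r = \min(1, d(x,y)^{1/2})$.
\end{proof}

For discontinuous data in the plane, \cite{Gor} locates the jumps of solutions on segments joining the jumps of the datum. The following weaker statement holds in the present generality.

\begin{corollary}
Let $\Omega$ be strictly mean convex, let $u$ solve \eqref{RLGP}, and let $J = \{x \in \Omega: u_*(x) < u^*(x)\}$. Every point of $J$ lies in a connected subset of $J$ whose closure meets $\partial\Omega$, and does so only at discontinuity points of $w|_{G \setminus \Omega}$.
\end{corollary}

\begin{proof}
Let $u_*(x) < s < t < u^*(x)$ and $Z = \spt\{u > t\} \cap \spt\{u < s\} \subset J$. Suppose that the component of $x$ in $Z$ is compact. A compact component of a locally compact Hausdorff space is contained in a compact open subset. So there is a domain $\Omega_0 \subset \Omega$ such that $Z \cap \Omega_0$ is compact and nonempty, which contradicts Theorem \ref{thm:separation}. Hence this component, which is closed in $\Omega$, accumulates at $\partial\Omega$. At each such accumulation point we have $u^* - u_* \geq t - s$, and we conclude by \eqref{eq:attainment}.
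\end{proof}

\section{Stability and the Plateau problem}\label{sec:stability}

In this Section, $G$ is not exceptional and $\Omega$ is strictly mean convex. We first record that solutions depend continuously on the data, both uniformly and in the strict topology of $BV_H(\Omega)$.

\begin{corollary}
If $u_1,u_2$ solve \eqref{LGP} with data $g_1,g_2 \in C(\partial\Omega)$, then
\begin{equation*}
\|u_1 - u_2\|_\infty + \big| |Du_1|(\Omega) - |Du_2|(\Omega) \big| \leq C\|g_1 - g_2\|_\infty.
\end{equation*}
\end{corollary}

\begin{proof}
The first term is bounded in \eqref{eq:contraction}. Let $v$ be the extension of $g_1 - g_2$ given by \eqref{eq:extension}. Then $u_2 + v$ is admissible for the datum $g_1$, so $|Du_1|(\Omega) \leq |Du_2|(\Omega) + C\|g_1 - g_2\|_\infty$. We conclude by symmetry.
\end{proof}

Now fix $g \in C(\partial\Omega)$ and its extension $\tilde{g}$. Let $I$ be the set of $t \in \mathbb{R}$ such that $\chi_{\{\tilde{g} > t\}} \in BV_{H,loc}(G)$. It has full measure by the coarea formula. For $t \in I$, consider the Plateau problem
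\begin{equation}\label{PP}\tag{PP}
\min \Big\{ |D\chi_E|(\oOm) : \quad \chi_E \in BV_{H,loc}(G), \quad E \setminus \Omega = \{\tilde{g} > t\} \setminus \Omega \Big\},
\end{equation}
where sets are identified up to null sets.

\begin{corollary}\label{cor:plateau}
Let $u$ be the solution of \eqref{LGP} with datum $g$. \\
(1) For every $t \in I$, problem \eqref{PP} has a solution, and every solution $E$ satisfies $\{u > t\} \subset E \cap \Omega \subset \{u \geq t\}$. In particular, the solution is unique for all but countably many $t \in I$. \\
(2) If $g \in C^{1,1}(\partial\Omega)$, then for a.e. $t$ the unique solution coincides in $\Omega$ with an open set whose topological boundary in $\Omega$ is countably $(n-1)$-rectifiable and has finite $\mathcal{H}^{n-1}$ measure, both in the Riemannian sense.
\end{corollary}

\begin{proof}
(1) Let $v$ solve \eqref{RLGP} with $w = \chi_{\{\tilde{g} > t\}}$. For a.e. $s \in (0,1)$, the set $\{v > s\}$ is admissible in \eqref{PP}. By the coarea formula, one of these sets has energy at most $|Dv|(\oOm)$. Hence \eqref{PP} has a solution, and the characteristic function of every solution $E$ solves \eqref{RLGP}. By Lemma \ref{lem:levels}, both $E \cap \Omega$ and $\Omega \setminus E$ are subminimal.

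Let $s < t$, and suppose that $\xi \in \partial\Omega$ is a limit of points of $\spt\{u < s\}$. Then $g(\xi) \leq s$, so $w = 0$ near $\xi$. By \eqref{eq:attainment}, the set $E$ is null near $\xi$. Thus $\spt(E \cap \Omega) \cap \spt\{u < s\}$ is compact, and by Theorem \ref{thm:separation} it is empty. Letting $s \to t$, we get $E \cap \Omega \subset \{u \geq t\}$. The other inclusion follows in the same way, using $\Omega \setminus E$ and $\{u > s\}$ with $s > t$. Finally, the set $\{u = t\}$ has positive measure for at most countably many $t$.

(2) By Theorem \ref{thm:swz}, the function $u$ is Lipschitz. Hence, for a.e. $t$ the level set $\{u = t\}$ is countably $(n-1)$-rectifiable and has finite $\mathcal{H}^{n-1}$ measure (see \cite[3.2.11, 3.2.15]{Fed}). It contains the boundary in $\Omega$ of the open set $\{u > t\}$.
\end{proof}

\end{document}
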